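\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Convergence to solitons for the Ricci flow on the plane with arbitrary initial metric of infinite area}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The large time behavior of the complete Ricci flow on the conformal plane,
\[
\partial_tu=\Delta\log u,\quad (t,x)\in(0,\infty)\times\R^2,
\]
is studied for smooth initial metrics of infinite area, with no assumption on their curvature, symmetry, completeness or decay. The normalized flow is shown to converge if and only if the initial area measure is regularly varying at infinity. The limit is Hamilton's cigar when the area of large discs is slowly varying, and an expanding soliton otherwise. In particular, every complete metric with integrable curvature and infinite area flows to a soliton. The case of non-negative curvature, zero aperture and infinite circumference, left open by Wu in 1993, is settled with the exact decay rate of the curvature. The proofs rest on the B\'enilan--Crandall time monotonicity, universal upper bounds given by hyperbolic metrics, and a concentration analysis of the curvature measure.
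\end{abstract}

\section{Introduction}

This paper is concerned with the behavior as $t\to\infty$ of solutions to the Cauchy problem
\begin{subequations}\label{CP}
\begin{equation}\label{eq1}
\partial_tu=\Delta\log u,\quad (t,x)\in(0,\infty)\times\R^2,
\end{equation}
\begin{equation}
u(0,x)=u_0(x),\quad x\in\R^2,
\end{equation}
\end{subequations}
under the sole assumptions
\begin{equation}\label{icond}
u_0\in C^\infty(\R^2),\quad u_0>0,\quad \int_{\R^2}u_0\,dx=\infty.
\end{equation}
Eq.~\eqref{eq1} is the Ricci flow for the metric $g(t)=u(t)|dx|^2$, whose scalar curvature is
\[
R=-\frac{\Delta\log u}{u}=-\frac{\partial_tu}{u}.
\]
By \cite{GT11,To15}, there is exactly one solution for which $g(t)$ is complete for $t>0$, and it exists for all times. It is the only solution considered here.

The theory in \cite{GT11,To15} applies to any Riemannian surface, and the fate of the flow depends on the conformal type. On a hyperbolic surface, $g(t)/2t$ converges locally smoothly to the complete hyperbolic metric, whatever the initial metric \cite{GT11}. This is the geometric counterpart of the convergence to the \emph{friendly giant} for the porous medium equation in a bounded domain \cite{AP81}. On the plane, a metric of finite area disappears in finite time, and a cigar soliton forms at extinction for compactly supported and similar data \cite{DdP07,DS10}. On the plane with infinite area there is no universal limit, and the question is which initial metrics lead to which asymptotic shapes.

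This question goes back to Wu \cite{Wu93}. For complete initial metrics with bounded curvature and bounded $|\nabla\log u_0|_{g(0)}$, she proved convergence along subsequences, up to diffeomorphisms. When the curvature is positive, her limit is a cigar if the circumference at infinity is finite, and it is flat if the aperture is positive. The remaining case of infinite circumference and zero aperture, which contains the paraboloid, is left unclassified in \cite{Wu93}. Later results treat data which are close at infinity to a prescribed model: a cigar \cite{Hs01}, the flat metric \cite{IJ09}, or a cone \cite{IMS13}, the last one on surfaces of non-trivial topology. More recently, Topping and Yin \cite{TY21,TY24} solved the Cauchy problem for non-atomic measures, and Peachey and Topping \cite{PT23} described the expanding solitons in these terms.

We give a necessary and sufficient condition for convergence, which involves only the areas of large sets for the initial metric. The sufficiency in the expanding regime is a rather direct consequence of \cite{TY21,TY24}. The main contribution is the collapsing regime. There the rescaled area measure tends to a Dirac mass, the parabolic blow-down of the flow vanishes, and the geometry lives on a smaller scale which is not known in advance. To the best of our knowledge, convergence to the cigar as $t\to\infty$ was previously known only for data whose end is comparable to a cylinder.

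\paragraph*{Notation.} The open Euclidean disc of center $y$ and radius $r$ is $B(y,r)$, and $B_r:=B(0,r)$. For $r>0$ and a Borel set $E\subset\R^2$, we put
\[
A(r):=\int_{B_r}u_0\,dx,\qquad \mu_r(E):=\frac1{A(r)}\int_{rE}u_0\,dx,
\]
and we define $r(t)$ by $A(r(t))=4\pi t$. Convergence of measures means vague convergence to a Radon measure on $\R^2$.

\paragraph{Main results.} Since $R\ge-1/t$ by Lemma~\ref{lem.bc} below, we may normalize the flow at the origin by setting
\begin{equation}\label{resc}
\hat u(t,x):=\frac{u(t,\rho(t)x)}{u(t,0)},\qquad \rho(t):=2\Big[u(t,0)\Big(R(t,0)+\frac2t\Big)\Big]^{-1/2}.
\end{equation}
This amounts to looking at $g(t)$ at the smaller of the curvature scale and the parabolic scale $\sqrt t$. The first theorem identifies the basin of attraction of the cigar.

\begin{theorem}\label{th.cigar}
Let $u_0$ satisfy~\eqref{icond}. The following are equivalent.
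\begin{itemize}
\item[(i)] $A$ is slowly varying, that is, $A(2r)/A(r)\to1$ as $r\to\infty$.
\item[(ii)] $\hat u(t)\to(1+|x|^2)^{-1}$ in $C^\infty_\loc(\R^2)$ as $t\to\infty$.
\item[(iii)] $R(t,0)>0$ for large $t$, and $(\R^2,R(t,0)g(t),0)$ converges in the smooth pointed Cheeger--Gromov sense to the cigar $4|dx|^2/(1+|x|^2)$, pointed at its tip.
\item[(iv)] $tR(t,0)\to\infty$ as $t\to\infty$.
\end{itemize}
\end{theorem}

Condition (i) does not depend on the choice of the origin, so (ii)--(iv) hold at every point or at none. The general criterion is as follows.

\begin{theorem}\label{th.conv}
Let $u_0$ satisfy~\eqref{icond}. Then $\hat u(t)$ converges in $C^2_\loc(\R^2)$ to a positive function as $t\to\infty$ if and only if $\mu_r$ converges to a measure $\nu$ as $r\to\infty$. In that case there is $\gamma\ge0$ such that $\nu(\theta E)=\theta^\gamma\nu(E)$ for all $\theta>0$, and:
\begin{itemize}
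\item[$\triangleright$] if $\gamma=0$, then $\nu=\delta_0$ and the statements in Theorem~\ref{th.cigar} hold;
\item[$\triangleright$] if $\gamma>0$, then the complete Ricci flow with initial area measure $4\pi\nu$ is an expanding soliton $t^{1-2/\gamma}\Phi(t^{-1/\gamma}x)$ and, as $t\to\infty$,
\begin{equation}\label{conv.exp}
\frac{r(t)^2}{t}\,u(t,r(t)\,\cdot)\to\Phi\ \text{ in }C^\infty_\loc(\R^2),\qquad tR(t,0)\to\frac2\gamma-1.
\end{equation}
\end{itemize}
\end{theorem}

The criterion is always met when the curvature is integrable.

\begin{corollary}\label{cor.ftc}
Let $u_0$ satisfy~\eqref{icond}. Assume that $g(0)$ is complete and that $R(0)u_0\in L^1(\R^2)$, and put
\[
\gamma:=2-\frac1{2\pi}\int_{\R^2}R(0)u_0\,dx\ge0.
\]
Then Theorem~\ref{th.conv} applies with this value of $\gamma$, and $\Phi$ is radially symmetric if $\gamma>0$. If $\gamma=0$ and $R(0)\ge0$, then in addition
\begin{equation}\label{rate}
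\lim_{t\to\infty}R(t,0)\,\big[A(e\,r(t))-A(r(t))\big]=8\pi.
\end{equation}
\end{corollary}

The aperture of $g(0)$ is $\gamma/2$, so the last statement covers Wu's remaining case. Indeed, if the circumference at infinity is infinite, the lengths of large circles tend to infinity, and so does $A(er)-A(r)$ by the Cauchy--Schwarz inequality. Hence $R(t,0)\to0$ at the rate~\eqref{rate}. By Theorem~\ref{th.cigar}, the pointed surfaces $(\R^2,g(t),0)$ converge to the flat plane, and after rescaling by the curvature they converge to the cigar.

Without regular variation, the behavior can be as complicated as possible.

\begin{proposition}\label{prop.univ}
There is a complete initial metric satisfying~\eqref{icond} with the following property. Every complete Ricci flow on the plane starting from a non-atomic Radon measure of infinite mass is the limit in $C^\infty_\loc((0,\infty)\times\R^2)$ of $(\tau,x)\mapsto r_j^2t_j^{-1}u(t_j\tau,r_jx)$, for suitable $t_j\to\infty$ and $r_j>0$.
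\end{proposition}

The only other non-compact Riemann surface which is not hyperbolic is the cylinder. There the normalized flow always converges to the flat metric, see Proposition~\ref{prop.cyl}. We stress that Theorem~\ref{th.conv} concerns convergence on the whole conformal plane under the normalization~\eqref{resc}. It does not characterize convergence up to time-dependent rotations, nor blow-downs of hyperbolic conformal type.

We now sketch the proof that (i) implies (ii) in Theorem~\ref{th.cigar}. The homogeneity of Eq.~\eqref{eq1} makes $u/t$ non-increasing in time, so that
\begin{equation}\label{kappa}
d\kappa_t:=\Big(R+\frac1t\Big)u\,dx=\Big(\frac ut-\Delta\log u\Big)dx
\end{equation}
is a non-negative measure. In a region of area $o(t)$, it is asymptotically the curvature measure, and completeness bounds its mass by $4\pi+o(1)$. We show that the rescaled flows are compact in such a region unless the whole mass $4\pi$ concentrates at one point. This takes the place of curvature and injectivity radius bounds. Next, slow variation and comparison with hyperbolic metrics on long annuli show that the relevant annuli of bounded modulus around the origin have area $o(t)$. Since a cigar consumes area at the rate $4\pi$, it cannot sit in such an annulus. This excludes concentration and centers the limit.

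Section~\ref{sec.aux} collects the basic estimates. The compactness theorem and the identification of its limits are in Section~\ref{sec.anc}. Theorems~\ref{th.cigar} and~\ref{th.conv} and Corollary~\ref{cor.ftc} are proved in Section~\ref{sec.cv}, and Proposition~\ref{prop.univ} in Section~\ref{sec.non}.

\section{Auxiliary results}\label{sec.aux}

The estimates in this section are known in closely related forms, see in particular \cite{TY17,TY21}. We include short proofs of the versions that we need.

\subsection{Well-posedness and time monotonicity}

\begin{definition}
A complete flow on an interval $I$ is a smooth positive solution $u$ to Eq.~\eqref{eq1} on $I\times\R^2$ such that $u(t)|dx|^2$ is complete for all $t\in I$ with $t>\inf I$.
\end{definition}

Complete flows are preserved by the scaling
\begin{equation}\label{scal}
u\longmapsto \frac{r^2}{\lambda}\,u(t_0+\lambda\tau,y+rx),\qquad \lambda,r>0,
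\end{equation}
which divides both times and areas by $\lambda$. We use the following result from \cite{GT11,To15}.

\begin{proposition}\label{prop.wp}
Let $u_0$ be smooth and positive, and put $T:=\|u_0\|_1/4\pi\in(0,\infty]$. There is a complete flow $u$ on $[0,T)$ with $u(0)=u_0$, and every complete flow starting from $u_0$ is a restriction of it. If $T<\infty$, then $\|u(t)\|_1=\|u_0\|_1-4\pi t$. Any smooth positive solution $\tilde u$ to Eq.~\eqref{eq1} with $\tilde u(0)\le u_0$ satisfies $\tilde u\le u$ while both are defined.
\end{proposition}

For measures as initial data, we use the following result from \cite{TY21,TY24}.

\begin{proposition}\label{prop.ty}
For every non-atomic Radon measure $\nu$ on $\R^2$ of infinite mass, there is a unique complete flow $U_\nu$ on $(0,\infty)$ such that $U_\nu(t)\,dx\to\nu$ as $t\to0$.
\end{proposition}

The next lemma is the homogeneity argument of B\'enilan and Crandall \cite{BC81}. Its geometric form $R\ge-1/t$ is a case of Chen's estimate \cite{Ch09}.

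\begin{lemma}\label{lem.bc}
If $u$ is a complete flow starting at time $0$, then $t\mapsto u(t,x)/t$ is non-increasing for each $x$.
\end{lemma}

\begin{proof}
For $\theta\in(0,1)$, the function $\theta u(t/\theta,x)$ solves Eq.~\eqref{eq1} with initial value $\theta u(0)\le u(0)$. It lies below $u$ by Proposition~\ref{prop.wp}.
\end{proof}

We shall also use standard parabolic regularity \cite{LSU}: positive upper and lower bounds for a solution on a cylinder give bounds for all derivatives away from its parabolic boundary.

\subsection{Upper bounds}

If $\Omega$ is a disc or a bounded round annulus, let $h_\Omega|dx|^2$ be its complete metric of Gauss curvature $-1$. Then $\Delta\log h_\Omega=2h_\Omega$, so $2th_\Omega$ is a solution to Eq.~\eqref{eq1} which is infinite on $\partial\Omega$. Explicitly, $h_{B_r}=4r^2/(r^2-|x|^2)^2$ and, for $\Omega=\{e^{-D}r<|x|<e^Dr\}$,
\begin{equation}\label{hann}
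|x|^2h_\Omega(x)=\Big(\frac{\pi}{2D}\Big)^2\cos^{-2}\Big(\frac{\pi}{2D}\log\frac{|x|}r\Big).
\end{equation}

\begin{lemma}\label{lem.fg}
Let $u$ be a complete flow on $[0,t]$, and let $G$ solve $-\Delta G=u(0)$ in $\Omega$ with $G=0$ on $\partial\Omega$. Then
\begin{gather}
\int_\Omega\big(u(t)-2th_\Omega\big)_+dx\le\int_\Omega u(0)\,dx,\label{fg1}\\
u(t)\le2t\,h_\Omega\,e^{G/t}\quad\text{in }\Omega.\label{fg2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\eps>0$ and $H(s):=2(s+\eps)h_\Omega$. Then $u<H$ near $\partial\Omega$, uniformly on $[0,t]$. By Kato's inequality, $\int_\Omega(u-H)_+dx$ is non-increasing, and \eqref{fg1} follows as $\eps\to0$.

Next, the function
\[
\Psi(s):=\int_0^s\log\frac{u}{H}\,ds'-G
\]
is non-positive at $s=0$ and near $\partial\Omega$, and $\Delta\Psi=u-H+H(0)$. At a positive maximum of $\Psi$ on $[0,t]\times\Omega$ we would have $\partial_s\Psi\ge0$ and $\Delta\Psi\le0$, that is, $u\ge H$ and $u<H$. Hence $\Psi\le0$. By Lemma~\ref{lem.bc}, $u(s)\ge su(t)/t$ for $s\le t$. Inserting this in $\Psi(t)\le0$ and letting $\eps\to0$ gives $t\log\big(u(t)/2th_\Omega\big)\le G$.
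\end{proof}

We recall the inequality of Brezis and Merle \cite{BM91}. If $G$ is the Green potential in a disc $B$ of a non-negative measure of mass at most $4\pi(1-\eta)$, where $\eta\in(0,1)$, then
\begin{equation}\label{bm}
\int_Be^G\,dx\le C(\eta)|B|.
\end{equation}
It yields the smoothing effect of Topping and Yin \cite{TY17} in the following form.

\begin{lemma}\label{lem.sm}
Let $u$ be a complete flow on $[0,t]$ and $\eta\in(0,1)$. If $\int_{B(y,r)}u(0)\,dx\le4\pi(1-\eta)t$, then $u(t,y)\le C(\eta)\,t/r^2$.
\end{lemma}

\begin{proof}
By \eqref{scal} we may take $y=0$ and $r=t=1$. Put $t_1:=1-\eta/2$ and $q:=1+\eta/2$. Then $qu(0)/t_1$ has mass at most $4\pi(1-\eta^2/4)$ in $B_1$. By \eqref{fg2} and \eqref{bm}, $u(t_1)$ is bounded in $L^q(B_{1/2})$ in terms of $\eta$. Its Green potential in $B_{1/2}$ is therefore bounded, and we apply \eqref{fg2} again, starting from time $t_1$.
\end{proof}

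\subsection{Lower bounds}

\begin{lemma}\label{lem.area}
If $u$ is a complete flow on $[0,t]$ and $D>0$, then
\begin{equation}\label{area}
\int_{B(y,e^Dr)}u(t)\,dx\ge\int_{B(y,r)}u(0)\,dx-4\pi\Big(1+\frac1D\Big)t.
\end{equation}
\end{lemma}

\begin{proof}
Take $y=0$ and assume that the right-hand side is positive. Let $\tilde u$ be the complete flow starting from a smooth positive function $\tilde u(0)\le u(0)$ which equals $u(0)$ in $B_r$ and has mass at most $\eps$ outside. By Proposition~\ref{prop.wp}, $\tilde u\le u$ and $\|\tilde u(t)\|_1\ge\int_{B_r}u(0)\,dx-4\pi t$. Apply \eqref{fg1} to $\tilde u$ on $\{r<|x|<r'\}$ and let $r'\to\infty$. By Fatou's lemma,
\[
\int_{|x|>e^Dr}\tilde u(t)\,dx\le\eps+\int_{|x|>e^Dr}\frac{2t\,dx}{|x|^2\log^2(|x|/r)}=\eps+\frac{4\pi t}D.
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

The first part of the next lemma is a relative form of the Schwarz lemma of Ahlfors and Yau.

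\begin{lemma}\label{lem.sch}
Let $T\ge1$, and let $v|dx|^2$ be a smooth complete metric on $\R^2$ with $\Delta\log v\le v/T$ and $\min_{\bar B_1}v=1$. Then
\begin{equation}\label{sch1}
v(x)\ge|x|^{-2}\Big(1+\frac{\log|x|}{\sqrt{2T}}\Big)^{-2},\quad |x|\ge1.
\end{equation}
Moreover, for each $L>0$ there is $C(L)$, independent of $v$ and $T$, such that
\begin{equation}\label{sch2}
\int_{B_L}\big|\log\min\{v,T\}\big|\,dx\le C(L).
\end{equation}
\end{lemma}

\begin{proof}
The right-hand side $k$ of \eqref{sch1} solves $\Delta\log k=k/T$. With $g=v|dx|^2$, the ratio $z:=k/v$ thus satisfies $\Delta_gz\ge z(z-1)/T$ for $|x|>1$, and $z\le1$ for $|x|=1$. Suppose that $\sup z>1+\eps$, and extend $z$ smoothly to $B_1$ with values in $(0,1+\eps]$. The metric $g$ is complete with curvature bounded below. We may therefore apply the Omori--Yau principle \cite{Ya75} to $\psi:=(1+z)^{-1/2}$, which satisfies
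\[
\frac{\Delta_gz}{2(1+z)^2}=3|\nabla\psi|_g^2-\psi\Delta_g\psi.
\]
It gives points along which $z\to\sup z$ and $\limsup z(z-1)/(1+z)^2\le0$. This contradiction proves \eqref{sch1}.

By Kato's inequality, $w:=\log\min\{v,T\}$ satisfies $\Delta w\le1$. It vanishes at some $y\in\bar B_1$, so its mean value over $B(y,L+1)$ is at most $(L+1)^2/8$. By \eqref{sch1}, $w$ is bounded below on this disc in terms of $L$, and \eqref{sch2} follows.
\end{proof}

\begin{corollary}\label{cor.low}
Let $u$ be a complete flow on $[0,t]$. If $u(t)\le M$ in $B_L$ and $\int_{B_L}u(t)\,dx\ge1/M$, then $u(t)\ge c(t,L,M)>0$ in $B_L$.
\end{corollary}

\begin{proof}
By scaling, take $t=L=1$. There is $c_1=c_1(M)\in(0,1)$ such that $u(1)\ge c_1$ on a subset of $B_1$ of measure $c_1$. Assume that $\lambda:=\min_{\bar B_1}u(1)<c_1$. By Lemma~\ref{lem.bc}, we may apply \eqref{sch2} with $v=u(1)/\lambda$ and $T=1/\lambda$. This gives $c_1\log(c_1/\lambda)\le C(1)$.
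\end{proof}

\subsection{Dependence on the initial measure}

\begin{lemma}\label{lem.stab}
Let $u_j$ be complete flows on $[0,\infty)$.
\begin{itemize}
\item[(a)] If $u_j\to U>0$ locally uniformly in $(0,\infty)\times\R^2$, then $u_j(0)\,dx$ converges to a measure $\nu\ne0$, and $U(t)\,dx\to\nu$ as $t\to0$.
\item[(b)] If $u_j(0)\,dx\to\nu$, where $\nu$ is non-atomic and has infinite mass, then $u_j\to U_\nu$ in $C^\infty_\loc((0,\infty)\times\R^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The measures $u_j(0)\,dx$ are locally bounded by \eqref{area}. Let $\nu$ be a cluster point. For $r<r'$, \eqref{fg1} and \eqref{area} give
\[
\int_{B(y,r)}U(t)\,dx\le\nu(\bar B(y,r'))+Ct,\qquad \nu(B(y,r))\le\int_{B(y,r')}U(t)\,dx+Ct,
\]
with $C=C(r'/r)$. Any cluster point of $U(t)\,dx$ as $t\to0$ thus agrees with $\nu$ on all open discs, and so equals $\nu$. In particular $\nu$ is unique. If $\nu=0$, then \eqref{fg1} gives $U\le2th_{B_r}$ for all $r$, whence $U=0$.

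(b) Fix $t_0>0$ and a compact set $K$. As $\nu$ has no atoms, there is $r>0$ such that $\int_{B(y,r)}u_j(0)\,dx\le2\pi t_0$ for all $y\in K$ and large $j$. Lemma~\ref{lem.sm} then shows that $\{u_j\}$ is locally bounded in $(0,\infty)\times\R^2$. As $\nu$ has infinite mass, \eqref{area} and Corollary~\ref{cor.low} give positive lower bounds on large discs at any fixed time. They extend to earlier positive times by Lemma~\ref{lem.bc}. Hence $\{u_j\}$ is relatively compact in $C^\infty_\loc$. Any cluster point is a positive solution. It is complete by \eqref{sch1} and has initial measure $\nu$ by (a), so it equals $U_\nu$.
\end{proof}

\section{Ancient limits}\label{sec.anc}

We now study the flow in regions whose area is small compared with the elapsed time.

\subsection{Compactness}

We begin with an elliptic lemma in the spirit of \cite{BM91}.

\begin{lemma}\label{lem.ell}
Let $O\subset\R^2$ be open, and let $z_j$ be smooth positive functions on $O$ such that
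\[
m_j:=\frac{z_j}{T_j}-\Delta\log z_j\ge0
\]
for some constants $T_j>0$. Assume that $\{\log z_j\}$ is bounded in $L^1_\loc(O)$ and that $z_j/T_j\to0$ in $L^1_\loc(O)$. Then, along a subsequence, $\log z_j\to f$ in $L^1_\loc(O)$ and $m_j\,dx\to m:=-\Delta f$. Moreover, for $y\in O$:
\begin{itemize}
\item[(a)] if $m(\{y\})<4\pi$, then $\{z_j\}$ is bounded in $L^q$ near $y$ for some $q>1$;
\item[(b)] if $m(\{y\})\ge4\pi$, then the integral of $z_j$ over any neighborhood of $y$ tends to infinity.
\end{itemize}
\end{lemma}

\begin{proof}
Testing with cut-off functions shows that $\{m_j\}$, and hence $\{\Delta\log z_j\}$, is bounded in $L^1_\loc(O)$. This gives the convergence, which we may assume to hold almost everywhere too.

In case (a), pick a disc $B$ centered at $y$ with $\bar B\subset O$ and $m(\bar B)<4\pi$, and let $G_j$ be the Green potential of $m_j$ in $B$. The functions $\log z_j-G_j$ are subharmonic and bounded in $L^1(B)$, so they are uniformly bounded above near $y$. We conclude by \eqref{bm}.

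In case (b), $f+2\log|x-y|$ is superharmonic, hence bounded below near $y$. Thus $e^f$ is not integrable near $y$, and Fatou's lemma applies.
\end{proof}

\begin{proposition}\label{prop.comp}
Let $\tau_j\to\tau_\infty\in(0,\infty]$ and $T_j\to\infty$. Let $v_j$ be complete flows on $[-\tau_j,0]$ such that
\begin{equation}\label{hyp}
\partial_\tau v_j\le\frac{v_j}{T_j},\qquad \min_{\bar B_1}v_j(0)=1,\qquad \frac{v_j(0)}{T_j}\to0\ \text{ in }L^1_\loc(\R^2).
\end{equation}
Then, along a subsequence, the following statements hold.
\begin{itemize}
\item[(a)] The measures $(v_j(0)/T_j-\Delta\log v_j(0))\,dx$ converge to a measure $\kappa$ with $\kappa(\R^2)\le4\pi$. In particular, $\Sigma:=\{y:\kappa(\{y\})=4\pi\}$ has at most one element.
\item[(b)] $v_j\to V$ in $C^\infty_\loc\big((-\tau_\infty,0]\times(\R^2\setminus\Sigma)\big)$, where $V$ solves Eq.~\eqref{eq1} and
\[
\partial_\tau V\le0,\qquad V\ge\min\{1,|x|^{-2}\}.
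\]
\end{itemize}
\end{proposition}

\begin{proof}
\noindent\textbf{Step 1. The final time.} Since $\log v\le\log\min\{v,T\}+v/T$, it follows from \eqref{sch2} and \eqref{hyp} that $\{\log v_j(0)\}$ is bounded in $L^1_\loc(\R^2)$. Lemma~\ref{lem.ell} provides limits $f$ and $\kappa=-\Delta f$, and \eqref{sch1} gives $f\ge-2\log_+|x|$. The mean value of $f$ over $\partial B_r$ is a concave function of $\log r$ with slope $-\kappa(B_r)/2\pi$. This slope is therefore at least $-2$, which proves (a). By Lemma~\ref{lem.ell}~(a), $\{v_j(0)\}$ is bounded in $L^1_\loc(O)$, where $O:=\R^2\setminus\Sigma$.

\medskip

\noindent\textbf{Step 2. Earlier times.} Fix $\sigma\in(-\tau_\infty,0)$. By \eqref{hyp},
\begin{equation}\label{back}
v_j(\tau)\ge e^{\sigma/T_j}v_j(0),\quad\tau\in[\sigma,0].
\end{equation}
Together with \eqref{sch1}, this gives locally uniform positive lower bounds. By \eqref{area} with $D=1$,
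\[
\int_{B(y,r)}v_j(\sigma)\,dx\le\int_{B(y,er)}v_j(0)\,dx+8\pi|\sigma|,
\]
so $\{v_j(\sigma)\}$ is bounded in $L^1_\loc(O)$. Lemma~\ref{lem.ell} thus applies to $v_j(\sigma)$ in $O$, and its alternative (b) cannot occur. Along a subsequence, $\{v_j(\sigma)\}$ is then bounded in some $L^q$ with $q>1$ on a disc around each point of $O$. The Green potentials in this disc are uniformly bounded. By \eqref{fg2}, applied from time $\sigma$, the sequence $\{v_j\}$ is locally bounded in $(\sigma,0]\times O$.

Parabolic regularity and a diagonal argument as $\sigma\to-\tau_\infty$ give the convergence in (b). The properties of $V$ follow from \eqref{sch1}, \eqref{hyp} and \eqref{back}.
\end{proof}

\subsection{Identification of the limits}

The classification of ancient solutions requires bounded curvature. We obtain it from Proposition~\ref{prop.comp} itself.

\begin{lemma}\label{lem.bdd}
Let $V$ be a complete flow on $[-\tau_0,0]$ with non-negative curvature. Then $-\int_{\R^2}\Delta\log V(0)\,dx\le4\pi$, and the curvature of $V$ is bounded on $[-\tau_1,0]\times\R^2$ for each $\tau_1<\tau_0$.
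\end{lemma}

\begin{proof}
By scaling, assume that $\min_{\bar B_1}V(0)=1$. Letting $T\to\infty$ in \eqref{sch1} gives $V(0,x)\ge|x|^{-2}$ for $|x|\ge1$. The first claim follows as in Step~1 above.

Let $|y_j|\to\infty$. The continuous function $r\mapsto9r^2\min_{\bar B(y_j,r)}V(0)$ vanishes at $r=0$ and is at least $1$ at $r=|y_j|/2$. It therefore equals $1$ at some $r_j\le|y_j|/2$. The flows
\[
v_j(\tau,x):=9r_j^2\,V(\tau/9,y_j+r_jx)
\]
are non-increasing in time, so they satisfy \eqref{hyp} if $T_j$ is chosen to grow fast enough. The discs $B(y_j,r_j)$ leave every compact set and $\Delta\log V(0)$ is integrable. Hence $\kappa(B_1)=0$ and $0\notin\Sigma$. By Proposition~\ref{prop.comp}~(b), the curvature of $V$ is bounded on $[-\tau_1,0]\times\{y_j\}$ along a subsequence. Since the sequence $\{y_j\}$ is arbitrary, the proof is complete.
\end{proof}

The following theorem combines results of Hamilton \cite{Ha95}, Chu \cite{Chu07}, and Daskalopoulos and Sesum \cite{DS06}.

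\begin{theorem}\label{th.class}
Let $V$ be a complete flow on $\R$ whose curvature is non-negative, not identically zero, and bounded on compact time intervals. Then there are $\Lambda>0$, $c>0$ and $b\in\R^2$ such that
\begin{equation}\label{cigar}
V(\tau,x)=\frac{\Lambda}{|x-b|^2+ce^{4\tau/\Lambda}}.
\end{equation}
\end{theorem}

We return to the solution $u$ to \eqref{CP} and to the measures $\kappa_t$ in \eqref{kappa}. A sequence $(t_j,y_j,r_j)$ is called \emph{thin} if
\[
\lim_{j\to\infty}\frac1{t_j}\int_{B(y_j,Lr_j)}u(t_j)\,dx=0\quad\text{for every }L>0.
\]
With such a sequence we associate the flows
\begin{equation}\label{zoom}
v_j(\tau,x):=\frac{r_j^2}{\lambda_j}u(t_j+\lambda_j\tau,y_j+r_jx),\qquad\lambda_j:=r_j^2\min_{\bar B(y_j,r_j)}u(t_j).
\end{equation}

\begin{corollary}\label{cor.zoom}
Let $(t_j,y_j,r_j)$ be thin. Then $\lambda_j/t_j\to0$. Along a subsequence, the measures $E\mapsto\kappa_{t_j}(y_j+r_jE)$ converge to a measure $\kappa$ of mass at most $4\pi$, and one of the following holds.
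\begin{itemize}
\item[(A)] $\kappa=4\pi\delta_b$ for some $b\in\R^2$.
\item[(B)] $\kappa=0$ and $v_j(0)\to1$ in $C^\infty_\loc(\R^2)$.
\item[(C)] $v_j$ converges in $C^\infty_\loc((-\infty,0]\times\R^2)$ to a cigar \eqref{cigar}. For every $\theta>0$ we then have, locally uniformly in $\tau\le0$,
\begin{equation}\label{mass}
\kappa_{t_j+\lambda_j\tau}\big(B(y_j+r_jb,\theta r_j)\big)\longrightarrow\frac{4\pi\theta^2}{\theta^2+ce^{4\tau/\Lambda}}.
\end{equation}
\end{itemize}
\end{corollary}

\begin{proof}
We have $\pi\lambda_j\le\int_{B(y_j,r_j)}u(t_j)\,dx=o(t_j)$. By Lemma~\ref{lem.bc} and thinness, \eqref{hyp} holds with $\tau_j=T_j=t_j/2\lambda_j$. The rescaled measures differ from those in Proposition~\ref{prop.comp}~(a) by $v_j(0)/2T_j$, so they have the same limit $\kappa$.

If $\Sigma\ne\emptyset$, we are in case (A). Otherwise $V$ is a complete flow on $(-\infty,0]$ with non-negative curvature and infinite area. If $\kappa=0$, then $\log V(0)$ is harmonic and at least $-2\log_+|x|$. It is thus constant, and we are in case (B).

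Finally, let $\kappa\ne0$. By Proposition~\ref{prop.wp}, $V$ extends to a complete flow on $\R$. Its curvature remains non-negative by \cite{Ch09}, and is bounded on compact time intervals by Lemma~\ref{lem.bdd}. Theorem~\ref{th.class} gives \eqref{cigar}, and \eqref{mass} follows by integrating $-\Delta\log V(\tau)$ over $B(b,\theta)$.
\end{proof}

\section{Convergence}\label{sec.cv}

\subsection{Slowly varying area: convergence to the cigar}\label{sec.sv}

In this subsection, $A$ is slowly varying. By monotonicity, $A(Mr)/A(r)\to1$ as $r\to\infty$ for every $M>0$. We first show that the flow is collapsed on annuli.

\begin{lemma}\label{lem.coll}
If $t_j\to\infty$ and $A(r_j)=O(t_j)$, then for every $M>1$,
\[
\sup_{s\in[0,t_j]}\int_{r_j/M<|x|<Mr_j}u(s)\,dx=o(t_j).
\]
\end{lemma}

\begin{proof}
Let $D\ge2\log M$. By \eqref{hann} and \eqref{fg1}, the left-hand side is at most
\[
\frac{C\log M}{D^2}\,t_j+A(e^Dr_j)-A(e^{-D}r_j).
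\]
For any $\eps>0$, the last difference is at most $\eps A(r_j)+C(\eps,D)$. We divide by $t_j$ and let first $j\to\infty$, then $\eps\to0$, and finally $D\to\infty$.
\end{proof}

The next lemma is the key step. It says that curvature cannot concentrate in these annuli. Its proof uses a point selection of the kind customary in the analysis of singularities \cite{Ha95}, applied here to the measures $\kappa_t$.

\begin{lemma}\label{lem.noc}
There is no sequence $(t_j,y_j,r_j)$ with $y_j\ne0$ such that
\[
t_j\to\infty,\qquad A(|y_j|)=O(t_j),\qquad \frac{r_j}{|y_j|}\to0,\qquad\kappa_{t_j}(B(y_j,r_j))\ge2\pi.
\]
\end{lemma}

\begin{proof}
Suppose that there is one, and put $D_j:=B(y_j,|y_j|/2)$. By Lemma~\ref{lem.coll}, the area $a_j(s):=\int_{D_j}u(s)\,dx$ is $o(t_j)$, uniformly for $s\le t_j$. Since $\kappa_s(D_j)=a_j(s)/s-a_j'(s)$, the integral of $\kappa_s(D_j)$ over $[t_j/2,t_j]$ is $o(t_j)$ as well. For large $j$, there is thus $s_j'\in[t_j/2,t_j]$ with
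\begin{equation}\label{quiet}
\kappa_{s_j'}(D_j)<\pi.
\end{equation}
Let $d_j(z)$ be the distance from $z\in\bar D_j$ to $\partial D_j$. Consider all triples $(s,z,\varrho)$ with
\[
s\in[s_j',t_j],\qquad z\in\bar D_j,\qquad\kappa_s(B(z,\varrho))\ge2\pi,
\]
and choose one, $(s_j,z_j,\varrho_j)$, which maximizes $d_j(z)/\varrho$. The maximum $M_j$ is attained because $u$ is smooth, and $M_j\ge|y_j|/2r_j\to\infty$. For every $L$ we then have $B(z_j,L\varrho_j)\subset D_j$ for large $j$. Hence $(s_j,z_j,\varrho_j)$ is thin, and we apply Corollary~\ref{cor.zoom} to it.

For fixed $x\in\R^2$ and large $j$ we have $2(M_j-|x|)>M_j$, so maximality gives
\begin{equation}\label{max}
\kappa_s\big(B(z_j+\varrho_jx,\varrho_j/2)\big)<2\pi,\quad s\in[s_j',t_j].
\end{equation}
This excludes case (A). Case (B) is excluded since $\kappa(\bar B_1)\ge2\pi$. We are therefore in case (C). Moreover, $2\pi\le\kappa(\bar B_1)\le\kappa(B(b,1))=4\pi/(1+c)$, so that $c\le1$.

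Fix $\tau_*<0$ with $e^{4\tau_*/\Lambda}<1/4$. Suppose first that $s_j+\lambda_j\tau_*\ge s_j'$ for infinitely many $j$. Then \eqref{mass} with $\tau=\tau_*$ and $\theta=1/2$ contradicts \eqref{max} with $x=b$. Otherwise, $(s_j'-s_j)/\lambda_j\in[\tau_*,0]$ for all large $j$. Then \eqref{mass} with $\theta=2$ gives $\liminf\kappa_{s_j'}(D_j)\ge16\pi/5$, which contradicts \eqref{quiet}.
\end{proof}

\begin{proposition}\label{prop.cig}
If $A$ is slowly varying, then statement (ii) of Theorem~\ref{th.cigar} holds. Moreover, as $t\to\infty$,
\begin{equation}\label{extra}
\frac1t\int_{B_{\rho(t)}}u(t)\,dx\to0,\qquad\frac{\rho'(t)}{\rho(t)R(t,0)}\to\frac12.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to prove the three limits along a subsequence of an arbitrary sequence $t_j\to\infty$.

\medskip

\noindent\textbf{Step 1. Choice of the scale.} By \eqref{area} with $D=1$, the disc of radius $e\,r(3t_j)$ has area at least $4\pi t_j$ at time $t_j$. For each integer $k\ge2$, there is thus $r_{j,k}\le e\,r(3t_j)$ such that $B_{r_{j,k}}$ has area $t_j/k$ at time $t_j$. Since $A(e\,r(3t_j))\sim12\pi t_j$, Lemma~\ref{lem.coll} applies to $\{r_{j,k}\}_j$ for each $k$. We may therefore choose $k_j\to\infty$ so slowly that $\bar r_j:=r_{j,k_j}$ satisfies
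\begin{equation}\label{rbar}
\int_{B_{\bar r_j}}u(t_j)\,dx=\frac{t_j}{k_j},\qquad\int_{\bar r_j/k_j<|x|<k_j\bar r_j}u(t_j)\,dx\le\frac{t_j}{k_j^2}.
\end{equation}
Let $r_j$ be the largest $r\le\bar r_j$ with $\kappa_{t_j}(B_r)\le2\pi$. Then $(t_j,0,r_j)$ is thin, and $A(Mr_j)=O(t_j)$ for every $M$. We apply Corollary~\ref{cor.zoom}.

\medskip

\noindent\textbf{Step 2. The limit is a cigar.} Assume that (A) holds. Since $\kappa(B_1)\le2\pi$, we have $b\ne0$. There are then $\theta_j\to0$ with $\kappa_{t_j}(B(r_jb,\theta_jr_j))\ge2\pi$, contrary to Lemma~\ref{lem.noc}.

Hence $v_j(0)$ converges locally uniformly to a positive function. The ratio of the areas of $B_{2r_j}$ and $B_{r_j}$ at time $t_j$ thus has a limit larger than $1$. By \eqref{rbar}, the same ratio for $\bar r_j$ tends to $1$. Consequently $r_j<\bar r_j$ for large $j$, and so $\kappa_{t_j}(B_{r_j})=2\pi$. This excludes (B), and we are in case (C) with $\kappa(B_1)=2\pi$.

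\medskip

\noindent\textbf{Step 3. The cigar is centered.} By \eqref{mass} and a diagonal argument, there are $\theta_j\to0$ and $s_j\in[t_j/2,t_j]$ with $\kappa_{s_j}(B(r_jb,\theta_jr_j))\ge2\pi$. Lemma~\ref{lem.noc} forces $b=0$, and then $\kappa(B_1)=2\pi$ gives $c=1$.

By \eqref{resc} and \eqref{zoom},
\[
\frac{4r_j^2}{\rho(t_j+\lambda_j\tau)^2}=-\partial_\tau v_j(\tau,0)+\frac{2\lambda_jv_j(\tau,0)}{t_j+\lambda_j\tau}\longrightarrow-\partial_\tau V(\tau,0)=4e^{-4\tau/\Lambda}
\]
in $C^1_\loc((-\infty,0])$. Therefore $\rho(t_j)/r_j\to1$, which gives $\hat u(t_j)\to(1+|x|^2)^{-1}$ and the first limit in \eqref{extra}. Furthermore, $\lambda_j\rho'(t_j)/\rho(t_j)\to2/\Lambda$ and $\lambda_jR(t_j,0)\to4/\Lambda$, which gives the second one.
\end{proof}

\subsection{Proof of Theorems~\ref{th.cigar} and~\ref{th.conv}}

We shall use the identity
\begin{equation}\label{id}
-\Delta\log\hat u(t,0)=\rho(t)^2u(t,0)R(t,0)=\frac{4tR(t,0)}{tR(t,0)+2}.
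\end{equation}

\begin{proof}[Proof of Theorem~\ref{th.cigar}]
Proposition~\ref{prop.cig} shows that (i) implies (ii).

If (ii) holds, then the quantity \eqref{id} tends to $4$. The pull-back of $R(t,0)g(t)$ by $x\mapsto\rho(t)x$ is the product of this quantity and $\hat u(t)|dx|^2$, and (iii) follows.

Assume (iii). We have $\partial_tR=\Delta_gR+R^2$, and the scale invariant quantity $(\Delta_gR+R^2)/R^2$ vanishes at the tip of the cigar. Hence the derivative of $1/R(t,0)$ tends to zero, which gives (iv).

It remains to show that (iv) fails if (i) does. In that case there are $\delta\in(0,1)$ and $r_j\to\infty$ with $A(4r_j)\ge(1+\delta)A(2r_j)$. Put
\[
t_j:=\frac{A(r_j)}{4\pi},\qquad u_j(\tau,x):=\frac{r_j^2}{t_j}u(t_j\tau,r_jx),\qquad\tau_1:=1+\frac\delta4,\qquad\tau_2:=1+\frac\delta2.
\]
Then $u_j(0)$ has mass $4\pi$ in $B_1$ and mass at least $4\pi\delta$ in $B_4\setminus B_2$. Lemma~\ref{lem.sm} gives $u_j(\tau_1,0)\le C(\delta)$.

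No disc of radius $1/2$ meets both $B_1$ and $B_4\setminus B_2$. We can thus find a smooth positive function $\tilde u_j(0)\le u_j(0)$ with mass at least $4\pi(1+3\delta/4)$ in $B_4$, and mass at most $4\pi\tau_1$ in every disc of radius $1/2$. The corresponding complete flow $\tilde u_j\le u_j$ exists beyond time $\tau_2$, and $\tilde u_j(\tau_2)\le C(\delta)$ in $\R^2$ by Lemma~\ref{lem.sm}. By \eqref{area} with $D=D(\delta)$ large, the mass of $\tilde u_j(\tau_2)$ in $B_{4e^D}$ is at least $\pi\delta/2$. Corollary~\ref{cor.low} now gives $u_j(\tau_2,0)\ge c(\delta)>0$. Consequently,
\[
\int_{\tau_1t_j}^{\tau_2t_j}R(t,0)\,dt=\log\frac{u_j(\tau_1,0)}{u_j(\tau_2,0)}\le C(\delta).
\]
As $t_j\to\infty$, this is incompatible with (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.conv}]
\noindent\textbf{Step 1. Sufficiency.} Let $\mu_r\to\nu$. For all but countably many $\theta>1$, the ratio $A(\theta r)/A(r)$ converges to $\nu(B_\theta)\in[1,\infty)$. By the characterization theorem for regular variation \cite[Theorem~1.4.1]{BGT}, there is $\gamma\ge0$ such that $A(\theta r)/A(r)\to\theta^\gamma$ for every $\theta>0$. Passing to the limit in
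\[
\mu_r(\theta E)=\frac{A(\theta r)}{A(r)}\,\mu_{\theta r}(E)
\]
shows that $\nu$ is homogeneous of degree $\gamma$, with $\nu(B_\theta)=\theta^\gamma$.

If $\gamma=0$, then $\nu=\delta_0$ and Theorem~\ref{th.cigar} applies. If $\gamma>0$, then $\nu$ has infinite mass. It has no atom at the origin, and an atom elsewhere would generate uncountably many. By uniqueness,
\[
U_{4\pi\nu}(\tau,x)=\theta^{2-\gamma}U_{4\pi\nu}(\theta^\gamma\tau,\theta x),\quad\theta>0,
\]
which is the stated self-similar form. The flows $(\tau,x)\mapsto r(t)^2t^{-1}u(t\tau,r(t)x)$ have initial measures $4\pi\mu_{r(t)}$, so they converge smoothly to $U_{4\pi\nu}$ by Lemma~\ref{lem.stab}~(b). This proves \eqref{conv.exp}. It follows that $\rho(t)/r(t)$ has a positive finite limit, and hence that $\hat u(t)$ converges.

\medskip

\noindent\textbf{Step 2. Necessity.} Let $\hat u(t)\to\varphi>0$ in $C^2_\loc(\R^2)$. By \eqref{id}, $tR(t,0)$ has a limit $\beta\in[-1,\infty]$. If $\beta=\infty$, then $A$ is slowly varying by Theorem~\ref{th.cigar}, and $\mu_r\to\delta_0$.

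Assume that $\beta<\infty$, and put $\alpha:=(1+\beta)/2$. Since $R=-\partial_t\log u$, we have
\[
\frac{u(t\tau,0)}{u(t,0)}\to\tau^{-\beta},\qquad\frac{\rho(t\tau)}{\rho(t)}\to\tau^\alpha
\]
as $t\to\infty$, locally uniformly in $\tau>0$. Hence
\[
\frac{\rho(t)^2}{t}\,u(t\tau,\rho(t)x)\longrightarrow U(\tau,x):=\frac4{\beta+2}\,\tau^{-\beta}\varphi(\tau^{-\alpha}x)
\]
locally uniformly in $(0,\infty)\times\R^2$. By Lemma~\ref{lem.stab}~(a), the measures $t^{-1}A(\rho(t))\mu_{\rho(t)}$ converge to the initial measure $\nu'\ne0$ of $U$. In particular $A(M\rho(t))\to\infty$ for some $M$, so $\rho(t)\to\infty$. The form of $U$ gives $\nu'(\tau^\alpha E)=\tau\nu'(E)$ for all $\tau>0$. Thus $\alpha>0$, $\nu'(B_1)>0$ and $\nu'(\partial B_1)=0$. We conclude that $\mu_{\rho(t)}\to\nu'/\nu'(B_1)$. Since $\rho$ is continuous and tends to infinity, $\mu_r$ converges as $r\to\infty$.
\end{proof}

\subsection{Integrable curvature}

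\begin{proof}[Proof of Corollary~\ref{cor.ftc}]
\noindent\textbf{Step 1. Regular variation.} Put $d\sigma:=R(0)u_0\,dx$. By Huber's theorems on complete metrics with integrable curvature \cite{Hu57,Hu66}, we have $\gamma\ge0$ and
\[
\log u_0(x)=\log u_0(0)-\frac1{2\pi}\int_{\R^2}\log\frac{|x-y|}{|y|}\,d\sigma(y).
\]
Define $\omega(r)$ by letting $\log\omega(r)$ be the mean value of $\log(|x|^2u_0)$ over $\partial B_r$. Then
\begin{equation}\label{omega}
\frac{r\omega'(r)}{\omega(r)}=2-\frac{\sigma(B_r)}{2\pi}\longrightarrow\gamma\quad\text{as }r\to\infty.
\end{equation}
With $\sigma_r(E):=\sigma(rE)$, we also have
\[
\log\frac{r^2u_0(rx)}{\omega(r)}=-\frac1{2\pi}\int_{\R^2}\log\frac{|x-y|}{\max\{1,|y|\}}\,d\sigma_r(y).
\]
Let $x$ range over a compact set $K\subset\R^2\setminus\{0\}$, and split the integral at $|y|=r^{-1/2}$. The inner part converges uniformly to $(\gamma-2)\log|x|$. In the outer part, the total variation of $\sigma_r$ tends to zero, and the modulus of the kernel is at most $C(K)+\log_+(1/|x-y|)$. The outer part thus tends to zero in $L^1(K)$, and its exponential is bounded in $L^2(K)$ by Jensen's inequality. Hence
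\begin{equation}\label{cone}
\frac{r^2u_0(rx)}{\omega(r)}\longrightarrow|x|^{\gamma-2}\quad\text{in }L^1_\loc(\R^2\setminus\{0\}).
\end{equation}
Put $a(r):=\int_0^r\omega(s)\,ds/s$. By \eqref{omega} and \eqref{cone}, $A(er)-A(r)\sim2\pi(a(er)-a(r))$. Since $A(r)\to\infty$, summation gives $A\sim2\pi a$. Moreover, $\omega/a\to\gamma$ by \eqref{omega} and l'H\^opital's rule. Together with \eqref{cone} and $\mu_r(B_1)=1$, this shows that $\mu_r$ converges to $\gamma|x|^{\gamma-2}dx/2\pi$ if $\gamma>0$, and to $\delta_0$ if $\gamma=0$. The radial symmetry of $\Phi$ follows from uniqueness.

\medskip

From now on, let $\gamma=0$ and $R(0)\ge0$. Then $R\ge0$ for all times \cite{Ch09}. By Lemma~\ref{lem.bdd}, $\int_{\R^2}Ru\,dx\le4\pi$ and $R$ is bounded on compact subintervals of $(0,\infty)$. Hamilton's trace Harnack inequality \cite{Ha93} thus shows that $t\mapsto tR(t,0)$ is non-decreasing. Also, by \eqref{omega}, $\log\omega$ is a non-decreasing concave function of $\log r$.

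\medskip

\noindent\textbf{Step 2. Position of the cigar.} We claim that $A(\rho(t))\sim4\pi t$. For every $r>0$,
\begin{equation}\label{bal}
A(r)=\int_{B_r}u(t)\,dx+\int_0^t\int_{B_r}Ru\,dx\,ds.
\end{equation}
Taking $r=\rho(t)$ and using \eqref{extra} gives $A(\rho(t))\le4\pi t+o(t)$.

Conversely, $\rho$ is eventually increasing by \eqref{extra}. By Theorem~\ref{th.cigar}~(ii), the integral of $R(s)u(s)$ over $B_{M\rho(s)}$ tends to $4\pi M^2/(1+M^2)$ as $s\to\infty$. Taking $r=M\rho(t)$ in \eqref{bal} therefore gives
\[
\liminf_{t\to\infty}\frac{A(M\rho(t))}{t}\ge\frac{4\pi M^2}{1+M^2}.
\]
In particular $\rho(t)\to\infty$, and the claim follows from slow variation as $M\to\infty$.

\medskip

\noindent\textbf{Step 3. The rate.} Fix $\theta>1$ and put $\ell(t):=\log(\rho(\theta t)/\rho(t))$. By Step~2, $a(\rho(\theta t))-a(\rho(t))\sim2(\theta-1)t$. As $\omega$ is non-decreasing,
\[
\omega(\rho(t))\,\ell(t)\le(2+o(1))(\theta-1)t\le\omega(\rho(\theta t))\,\ell(t).
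\]
By \eqref{extra}, $\int_t^{\theta t}R(s,0)\,ds\sim2\ell(t)$, so the Harnack inequality gives
\[
tR(t,0)\log\theta\le(2+o(1))\,\ell(t)\le\theta tR(\theta t,0)\log\theta.
\]
Combining these two chains, we see that all cluster points of $R(t,0)\,\omega(\rho(t))$ lie between $4(\theta-1)/(\theta\log\theta)$ and $4(\theta-1)/\log\theta$. Letting $\theta\to1$ gives $R(t,0)\,\omega(\rho(t))\to4$.

By concavity, $a(r)/\omega(r)=\int_0^\infty\omega(e^{-s}r)/\omega(r)\,ds$ is non-decreasing. Since $\omega$ is non-decreasing too, $a(\rho(t))\sim a(r(t))$ implies that $\omega(\rho(t))\sim\omega(r(t))$. Finally, $A(er)-A(r)\sim2\pi\omega(r)$ by \eqref{cone}, and \eqref{rate} follows.
\end{proof}

\subsection{The cylinder}

A complete Ricci flow on the conformal cylinder lifts to a complete flow on the plane which is periodic in one direction. Its behavior does not depend on the initial metric.

\begin{proposition}\label{prop.cyl}
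Let $u_0$ be smooth, positive and invariant under a non-zero translation. Then $u(t)/u(t,0)\to1$ in $C^\infty_\loc(\R^2)$ as $t\to\infty$.
\end{proposition}

\begin{proof}
For fixed $L$ and $r\ge2L$, the estimate \eqref{fg1} on $B_r$ gives $\int_{B_L}u(t)\,dx\le A(r)+CtL^2/r^2$. Hence $(t_j,0,1)$ is thin whenever $t_j\to\infty$. The measure $\kappa$ in Corollary~\ref{cor.zoom} is periodic and finite, so it vanishes, and we are in case (B).
\end{proof}

\section{Non-convergence without regular variation}\label{sec.non}

The construction below adapts the idea of universal solutions of V\'azquez and Zuazua \cite{VZ02}.

\begin{proof}[Proof of Proposition~\ref{prop.univ}]
Let $\{f_k\}_{k\ge1}$ be non-negative functions in $C_c^\infty(\R^2\setminus\{0\})$ such that every Radon measure on $\R^2$ is the limit of a subsequence of $\{f_k\,dx\}$. Let $u_*|dx|^2$ be a smooth complete metric of finite area. Starting from $r_0:=1$, we choose $t_k\ge k$ and $r_k\ge r_{k-1}$ inductively such that
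\[
t_k\ge k\Big(\|u_*\|_1+\sum_{l<k}t_l\|f_l\|_1\Big),\qquad f_k(\cdot/r_k)=0\ \text{ in }B_{kr_{k-1}}.
\]
The locally finite sum
\[
u_0(x):=u_*(x)+\sum_{k\ge1}\frac{t_k}{r_k^2}\,f_k\Big(\frac x{r_k}\Big)
\]
defines a complete metric satisfying \eqref{icond}. In $B_k$, the function $r_k^2t_k^{-1}u_0(r_kx)$ receives no contribution from the terms with index larger than $k$. It therefore differs from $f_k$ by at most $1/k$ in $L^1(B_k)$. Every Radon measure is thus a cluster point of these rescaled initial data, and Lemma~\ref{lem.stab}~(b) completes the proof.
\end{proof}

\end{document}
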